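\documentclass[11pt]{article}

\usepackage{fullpage, dsfont, amsthm, amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\id}{\mathds{1}}
\newcommand{\idm}{\mathrm{id}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Weakly entangling unitary Yang-Baxter operators\\ cannot distinguish knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alagic, Jarret and Jordan proved that a Yang-Baxter operator which creates no entanglement has a trivial knot invariant. We show that for unitary operators this conclusion is stable, uniformly in the dimension. If a unitary Yang-Baxter operator lies within Hilbert-Schmidt distance $1/50$ of a non-entangling gate, then pure braids act by commuting operators, and the associated link invariants depend only on the number of components and their linking numbers. We deduce that the least entangling power with which a unitary solution on $\CC^d\otimes\CC^d$ can distinguish knots is $\Theta(d^{-2})$. Both bounds are optimal up to absolute constants, and there is no such gap without unitarity.
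\end{abstract}

%-------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------

A unitary solution of the Yang-Baxter equation is both a two-qudit quantum gate and a rule for evaluating the crossings of a braid. Kauffman and Lomonaco asked how its ability to entangle states is related to its ability to detect knotting and linking~\cite{KL02, KL04}. Alagic, Jarret and Jordan showed that some entanglement is necessary for distinguishing knots~\cite{AJJ}. In this paper we determine how much, up to a constant factor.

Kauffman and Mehrotra carried the theorem of~\cite{AJJ} over to state sum models, again for operators that create no entanglement at all~\cite{KM19}. Padmanabhan, Sugino and Trancanelli computed entangling powers and link invariants for explicit families of two-qubit solutions~\cite{PST}. The closest stability result is due to Conti and Lechner, who showed that a unitary solution whose spectrum lies in a small disc is a scalar~\cite{CL}. That result concerns a neighborhood of the identity. The main difficulty lies near the swap gate, where there are continuous families of entangling solutions. We know of no earlier quantitative bound there that holds in all dimensions.

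\paragraph{Yang-Baxter operators and braids.}
Throughout, $V$ is a complex Hilbert space of finite dimension $d$. For $y\in\End(V\otimes V)$, we write $y_j$ for the copy of $y$ acting on factors $j$ and $j+1$ of $V^{\otimes n}$. An invertible $R\in\End(V\otimes V)$ is a \emph{Yang-Baxter operator} if
\begin{equation}\label{yb}
R_1R_2R_1=R_2R_1R_2 .
\end{equation}
Sending the Artin generator $\sigma_j$ to $R_j$ then defines a representation $\rho_n$ of the braid group $B_n$. The pure braid group, which is the kernel of $B_n\to S_n$, is denoted $P_n$. We will use that $P_3$ is generated by $\sigma_1^2$, $\sigma_2^2$ and the central element $(\sigma_1\sigma_2)^3$.

\paragraph{Turaev's construction.}
Let $\tr_j$ be the partial trace over factor $j$. An \emph{enhancement} $\mathcal R=(R,\alpha,\beta,\mu)$ of $R$ consists of nonzero scalars $\alpha,\beta$ and an operator $\mu\in\End(V)$ such that $\mu\otimes\mu$ commutes with $R$ and $\tr_2[R^{\pm1}(\mu\otimes\mu)]=\alpha^{\pm1}\beta\mu$. For $b\in B_n$ with exponent sum $w(b)$, put
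\[
I_{\mathcal R}(b)=\alpha^{-w(b)}\beta^{-n}\,\tr\bigl[\rho_n(b)\,\mu^{\otimes n}\bigr].
\]

\begin{theorem}[\cite{T88}]\label{turaev}
The number $I_{\mathcal R}(b)$ depends only on the oriented link obtained by closing $b$. In particular, it is unchanged by conjugation and by the moves $b\mapsto b\sigma_n^{\pm1}\in B_{n+1}$.
\end{theorem}

\paragraph{The present work.}
An invertible operator on $V\otimes V$ is \emph{non-entangling} if it sends every product vector to a product vector. These are exactly the operators $F\otimes G$ and $(F\otimes G)S$, where $S$ is the swap~\cite{MM59, AJJ}. The main theorem of~\cite{AJJ} says that $I_{\mathcal R}$ is constant on knots when $R$ is non-entangling. Writing $\|y\|_2=\tr[y^\dagger y]^{1/2}$ for the unnormalized Hilbert-Schmidt norm, we prove the following.

\begin{theorem}\label{mainthm}
Let $R$ be a unitary Yang-Baxter operator, in any dimension, and suppose that $\|R-N\|_2\le 1/50$ for some non-entangling unitary $N$. Then $\rho_n(P_n)$ is abelian for all $n$. For every enhancement $\mathcal R$ of $R$, the value of $I_{\mathcal R}$ on a link is determined by the number of components and their pairwise linking numbers. In particular, $I_{\mathcal R}$ is constant on knots.
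\end{theorem}

The gate $N$ need not satisfy~\eqref{yb}. Galindo and Rowell conjecture that $\rho_n(B_n)$ is virtually abelian for every unitary solution~\cite{GR14, GR26}, and Theorem~\ref{mainthm} confirms this near the non-entangling gates.

The \emph{entangling power} $e_p(U)$ of a unitary $U$ is the mean of $1-\tr[\varrho^2]$, where $\varrho$ is the reduced state of $U(a\otimes b)$ on one factor, and $a,b$ are independent Haar-random unit vectors~\cite{ZZF}.

\begin{theorem}\label{powerthm}
For $d\ge2$, let $e(d)$ be the infimum of $e_p(R)$ over all unitary Yang-Baxter operators on $\CC^d\otimes\CC^d$ having an enhancement whose invariant is not constant on knots. Then
\[
\frac{1}{180000\,(d+1)^2}\;\le\; e(d)\;\le\;\frac{11}{d^2}.
\]
\end{theorem}

We have not tried to optimize the constants. Topology enters only through the following lemma, which does not need unitarity.

\begin{lemma}\label{lem:linking}
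If $R$ is a Yang-Baxter operator and $R_1^2$ commutes with $R_2^2$, then all the conclusions of Theorem~\ref{mainthm} hold for $R$.
\end{lemma}

This is a braid form of a theorem of Murakami and Nakanishi~\cite{MN89} (see also~\cite{S99}), and we give a direct proof in Appendix~\ref{app}. The lemma also covers every operator treated in~\cite{AJJ}. Indeed, it is shown there that a non-entangling solution is either a scalar or of the form $(F\otimes G)S$ with $FG=GF$, and in the second case $R^2=FG\otimes FG$.

%-------------------------------------------------------------
\section{Proofs}
%-------------------------------------------------------------

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. For a linear map on $\End(V)$, the operator norm is taken with respect to $\|\cdot\|_2$. We put $\re C=(C+C^\dagger)/2$ and $\im C=(C-C^\dagger)/2i$. We will often use that $\|\tr_j z\|_2\le\sqrt d\,\|z\|_2$, and that for Hermitian $Y$ and $Y'$,
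\begin{equation}\label{comm}
\|e^{iY}ze^{-iY}-z\|_2\le\|[Y,z]\|_2\le 2\|Y\|\,\|z\|_2,
\qquad
\|[e^{iY},e^{iY'}]\|_2\le\|[Y,Y']\|_2 .
\end{equation}
Fix an orthonormal basis $\{e_k\}$ of $\End(V)$. To $y=\sum \hat y_{kl}\,e_k\otimes e_l$ we associate the $d^2\times d^2$ matrix $\hat y$, whose singular values are the \emph{operator Schmidt coefficients} of $y$. Note that $\|\hat y\|\le\|y\|_2$, and that $\|\hat y\|$ is the maximum of $|\tr[y(a\otimes b)]|$ over $\|a\|_2=\|b\|_2=1$.

\begin{fact}\label{fact:polar}
Every element $y$ of a unital $\dagger$-closed matrix algebra can be written as $u|y|$ with $u$ a unitary in the same algebra. Any such $u$ is a nearest unitary to $y$ in the norm $\|\cdot\|_2$~\cite{FH55}. Hence $\|u-w\|_2\le2\|y-w\|_2$ for all unitaries $w$.
\end{fact}

%-------------------------------------------------------------
\subsection{Characterization of weakly entangling operators}
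%-------------------------------------------------------------

We begin with a robust form of the classification of non-entangling gates. Since $72\cdot 50^2=180000$, it reduces the lower bound in Theorem~\ref{powerthm} to Theorem~\ref{mainthm}.

\begin{lemma}\label{lem:robust}
For $d\ge2$ and every unitary $U$ on $V\otimes V$, there is a non-entangling unitary $N$ with $\|U-N\|_2^2\le72\,(d+1)^2e_p(U)$.
\end{lemma}

\begin{proof}
Let $U=\sum_k s_k\,f_k\otimes g_k$ be an operator Schmidt decomposition with $s_1$ largest, and put $P(U)=d^{-4}\sum_ks_k^4$. Zanardi's formula~\cite{Z01} states that
\[
e_p(U)=\frac{d^2}{(d+1)^2}\bigl(1+d^{-2}-P(U)-P(SU)\bigr).
\]
In this proof only, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ denote the Hilbert-Schmidt inner product and norm scaled so that $|\id|=1$. Let $w_x$, for $x\in\ZZ_d^2$, be the Weyl unitaries. They are orthonormal, $w_0=\id$, and $w_xw_y$ equals $w_{x+y}$ up to a phase. For $x\neq0$, decompose orthogonally
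\[
u_x:=U(w_x\otimes\id)U^\dagger=a_x\otimes\id+\id\otimes b_x+c_x,
\qquad a_x=\tfrac1d\tr_2u_x,\quad b_x=\tfrac1d\tr_1u_x,
\]
and set $c_0=0$. Let $m_a,m_b,m_c$ be the means of $|a_x|^2,|b_x|^2,|c_x|^2$ over $x\ne0$, so that $m_a+m_b+m_c=1$.

The map $w\mapsto d^{-1}\tr_2[U(w\otimes\id)U^\dagger]$ equals $w\mapsto d^{-1}\sum_k s_k^2f_kwf_k^\dagger$. Computing its Hilbert-Schmidt norm from each description gives $1+(d^2-1)m_a=d^2P(U)$. Likewise $1+(d^2-1)m_b=d^2P(SU)$. Therefore
\begin{equation}\label{epmc}
(d+1)^2e_p(U)=(d^2-1)\,m_c .
\end{equation}

Put $\ell_x=u_x-c_x$. Then $\|\ell_x\|\le2$ and $u_xu_y-\ell_x\ell_y=u_xc_y+c_x\ell_y$. Projecting onto the span of tensor products of two traceless operators, we get
\[
|a_x\otimes b_y+a_y\otimes b_x|\le|c_{x+y}|+|c_y|+2|c_x| .
\]
Let $x,y$ be independent and uniform among the nonzero elements. Each nonzero value of $x+y$ has probability at most $1/(d^2-1)$, so the right side has mean square at most $16m_c$. The mean square of the left side is $2m_am_b$ plus twice the mean of $\langle a_x,a_y\rangle\langle b_y,b_x\rangle$. That mean is nonnegative, being a positive multiple of the trace of a product of two Gram matrices. Hence $m_am_b\le8m_c$.

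Replacing $U$ by $SU$ if necessary, assume $m_a\ge m_b$. We claim that $1-m_a\le18m_c$. This is clear if $m_c\ge1/18$. Otherwise $m_a\ge17/36$, so $m_b\le17m_c$, and the claim follows. Now
\[
\|U-s_1f_1\otimes g_1\|_2^2=d^2-s_1^2\le d^2(1-P(U))=(d^2-1)(1-m_a)\le18(d+1)^2e_p(U),
\]
by~\eqref{epmc}. Take $N$ to be the tensor product of polar unitaries of $f_1$ and $g_1$, and apply Fact~\ref{fact:polar}.
\end{proof}

%-------------------------------------------------------------
\subsection{The product case}
%-------------------------------------------------------------

We turn to Theorem~\ref{mainthm}. From now on $R$ is a unitary Yang-Baxter operator and $\eps=1/50$. By Lemma~\ref{lem:linking}, it suffices to show that $R_1^2$ and $R_2^2$ commute. Near a product gate this comes down to the phenomenon found by Conti and Lechner~\cite{CL}.

\begin{lemma}\label{lem:product}
If $\|R-F\otimes G\|\le\eps$ with $F$ and $G$ unitary, then $R_1=R_2$.
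\end{lemma}

\begin{proof}
By~\eqref{yb}, $\|F^2\otimes GFG\otimes G-F\otimes FGF\otimes G^2\|\le6\eps$. Thus $\|F\otimes W\otimes G^{-1}-\id\|\le6\eps$ for some unitary $W$. Fixing eigenvectors in two of the three factors shows that $F$ and $G$ are each within $6\eps$ of a phase. After multiplying $R$ by a phase, we therefore have $\|R-\id\|\le\eta:=13\eps$. With $a=R_1-\id$ and $b=R_2-\id$, equation~\eqref{yb} becomes $a-b=(b^2-a^2)+(bab-aba)$. Hence $\|a-b\|\le(2\eta+3\eta^2)\|a-b\|$. Since $2\eta+3\eta^2<1$, we get $a=b$.
\end{proof}

%-------------------------------------------------------------
\subsection{The swap case}
%-------------------------------------------------------------

The plan is to adjust $R$ by a one-qudit gate and factor it as $Ee^{iH}$, with $E$ an involution and $H$ small. We then compare the commutator $\omega=[H_1,H_2]$ with a map $\Theta$ that measures the failure of $E$ to be dual-unitary in the sense of~\cite{BKP}. The integrality of a signature will give $\|\Theta\|\le7\|\omega\|_2^2$, and a convexity estimate will give $\|\omega\|_2^2\le\frac2{49}\|\Theta\|$. Together these force $\omega=0$. The first inequality needs an irreducibility hypothesis, which we remove by induction on $d$.

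We need some facts about operators that can be moved past a strand, both over and under it.

\begin{definition}
Let $U_n^\pm=R_1^{\pm1}R_2^{\pm1}\cdots R_n^{\pm1}$. We write $\cA_n$ for the set of $x\in\End(V^{\otimes n})$ such that $U_n^\pm(x\otimes\id)=(\id\otimes x)U_n^\pm$ for both signs.
\end{definition}

Because $R$ is unitary, $\cA_n$ is a unital $\dagger$-closed algebra, and is therefore spanned by its orthogonal projections. It contains $\rho_n(B_n)$, $\cA_{n-1}\otimes\id$ and $\id\otimes\cA_{n-1}$. For $v\in\cA_1$ and $g\in\cA_2$, the definition reads
\begin{align}
R(v\otimes\id)&=(\id\otimes v)R, & R(\id\otimes v)&=(v\otimes\id)R, \label{nat1}\\
R_1R_2\,g_1&=g_2\,R_1R_2, & R_2R_1\,g_2&=g_1\,R_2R_1. \label{nat2}
\end{align}
The next lemma is an elementary counterpart of the partial trace results in~\cite{LPW, CL}.

\begin{lemma}\label{lem:ptr}
If $n\ge2$ and $x\in\cA_n$, then $\tr_nx$ and $\tr_1x$ lie in $\cA_{n-1}$, and
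\begin{equation}\label{slide}
\tr_{n+1}\bigl[R_n^{\pm1}(x\otimes\id)R_n^{\mp1}\bigr]=(\tr_nx)\otimes\id .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\tr_nx$, and let $z$ be the left side of~\eqref{slide}. Tracing out the last factor in the identity $U_n^\pm(x\otimes\id)(U_n^\pm)^{-1}=\id\otimes x$ gives $U_{n-1}^\pm z\,(U_{n-1}^\pm)^{-1}=\id\otimes y$. Hence $\|z\|_2=\|y\otimes\id\|_2$. On the other hand $\tr_nz=dy$, so $y\otimes\id$ is the orthogonal projection of $z$ onto $\End(V^{\otimes (n-1)})\otimes\id$. It follows that $z=y\otimes\id$, and hence also that $y\in\cA_{n-1}$. Reversing the order of the tensor factors carries $\cA_n$ onto the corresponding algebra for $SRS$, which gives the claim for $\tr_1x$.
\end{proof}

\begin{definition}
A unitary Yang-Baxter operator $R$ is \emph{balanced} if $\|R-(A\otimes A^\dagger)S\|_2\le0.11$ for some $A\in\End(V)$, not necessarily unitary.
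\end{definition}

\begin{lemma}\label{lem:balance}
Suppose $\|R-(F\otimes G)S\|_2\le\eps$ with $F$ and $G$ unitary. Then there is a balanced $\tilde R$ such that $[R_1^2,R_2^2]=0$ if and only if $[\tilde R_1^2,\tilde R_2^2]=0$.
\end{lemma}

\begin{proof}
Let $N=(F\otimes G)S$, so that $\tr_1N=GF$ and $N^2=FG\otimes GF$. We have $\tr_1R\in\cA_1$ and $\|\tr_1R-GF\|_2\le\eps\sqrt d$. Fact~\ref{fact:polar} gives a unitary $u\in\cA_1$ with $\|u-GF\|_2\le2\eps\sqrt d$. Consequently $\kappa=\tr[GFu^\dagger]/d$ satisfies $|\kappa|\ge1-2\eps^2$. Put
\[
y=\frac1{\kappa d}\,\tr_2\bigl[R^2(\id\otimes u^\dagger)\bigr]\in\cA_1 .
\]
The same expression with $N^2$ in place of $R^2$ equals $FG$. Since $\|R^2-N^2\|_2\le2\eps$, we get $\|y-FG\|_2\le2\eps/(|\kappa|\sqrt d)$. So there is a unitary $v\in\cA_1$ with $\|v-(FG)^\dagger\|_2\le4\eps/(|\kappa|\sqrt d)$. Then $\tilde R=(v\otimes\id)R$ satisfies
\[
\|\tilde R-(G^\dagger\otimes G)S\|_2\le\eps+4\eps/|\kappa|<0.11 .
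\]
By~\eqref{nat1}, passing from $R$ to $\tilde R$ multiplies both sides of~\eqref{yb} on the left by $v^2\otimes v\otimes\id$, so $\tilde R$ is a Yang-Baxter operator. Finally, $\tilde R^2=(v\otimes v)R^2$, and $R^2$ commutes with $v\otimes\id$ and $\id\otimes v$. This gives the equivalence.
\end{proof}

For the rest of this section $R$ is balanced, $N=(A\otimes A^\dagger)S$ is the operator in the definition, and $h=1/9$. Since $N$ is Hermitian, $\|\im R\|_2\le0.11$. As in Drinfeld's unitarization of a braiding~\cite{D90}, write
\[
R=Ee^{iH},\qquad E=\sgn(\re R),\qquad H=\tfrac1{2i}\log R^2,
\]
with the principal logarithm. Both $E$ and $H$ are Hermitian functions of $R$, so they lie in $\cA_2$, and $E^2=\id$. From $\|\sin H\|_2=\|\im R\|_2$ and the convexity of $\arcsin$ on $[0,1]$ we obtain
\begin{equation}\label{small}
\|R-E\|_2\le\|H\|_2\le\arcsin(0.11)<h .
\end{equation}
The singular values of $N$ are the products of two singular values of $A$, and they are at least $1-h$. Since $\tr[N(a\otimes b)]=\tr[aAbA^\dagger]$, the matrix $\hat N$ has the same singular values. The least singular values of $\hat R$ and $\hat E$ therefore satisfy
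\begin{equation}\label{smin}
s_{\min}(\hat R)\ge1-2h,\qquad s_{\min}(\hat E)\ge1-3h .
\end{equation}
The two quantities to be compared are
\[
\omega=[H_1,H_2]\in\End(V^{\otimes3}),\qquad
\Theta(a)=\tr_2\bigl[E(a\otimes\id)E\bigr]-\tr[a]\,\id\quad\text{for }a\in\End(V).
\]

The following lemma turns proximity to a swap into an exact identity.

\begin{lemma}\label{lem:signature}
Let $W$ be a finite-dimensional Hilbert space and $S_W$ the swap on $W\otimes W$. Let $C$ be a unitary with $\eta:=\|C-(M\otimes M^\dagger)S_W\|<1/\sqrt2$ for some $M\in\End(W)$, and put $J=\sgn(\re C)$. Let $p$ be an orthogonal projection on $W$. If conjugation by $C$ exchanges $p\otimes\id$ and $\id\otimes p$, then so does conjugation by $J$, and
\[
\tr[J(p\otimes\id)]=\tr[J(\id\otimes p)]=\tr[p].
\]
\end{lemma}

\begin{proof}
We have $\|\im C\|\le\eta$, so $|\re C|\ge\sqrt{1-\eta^2}>\eta$. The operator $\re C$ intertwines $p\otimes\id$ and $\id\otimes p$ in both directions. So does $J$, which is an odd polynomial in $\re C$. Both traces thus equal $\tr[J(p\otimes p)]$, which is the signature of $\re C$ on the invariant subspace $pW\otimes pW$. On that subspace $\re C$ is within $\eta$ of the Hermitian operator $(pMp\otimes\id)S_W(pMp\otimes\id)^\dagger$. The segment joining the two consists of invertible operators, so they have the same signature, and $pMp$ is invertible on $pW$. By Sylvester's law of inertia, this signature is that of the swap on $pW\otimes pW$, namely $\dim pW$.
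\end{proof}

First take $W=V$ and $C=R$. We find that $\tr_1E-\id$ and $\tr_2E-\id$ are orthogonal to $\cA_1$. They also belong to $\cA_1$ by Lemma~\ref{lem:ptr}, so
\begin{equation}\label{ptrE}
\tr_1E=\tr_2E=\id .
\end{equation}
Next take $W=V\otimes V$, and set
\[
C=R_2R_1R_3R_2,\qquad J=\sgn(\re C),\qquad J'=E_2E_1E_3E_2,\qquad X=J-J' .
\]
Here $N_2N_1N_3N_2=(M\otimes M^\dagger)S_W$ with $M=A^2\otimes A^2$, and its distance from $C$ in operator norm is at most $1.11^4-1<1/\sqrt2$. By~\eqref{nat2}, conjugation by $C$ exchanges $g_1$ and $g_3$ for every $g\in\cA_2$. Lemma~\ref{lem:signature} and linearity give
\begin{equation}\label{index}
Jg_1J=g_3,\qquad \tr[Jg_1]=\tr[Jg_3]=\tr[g]\qquad(g\in\cA_2).
\end{equation}
The operator $J'$ is also a Hermitian involution, and its distance from $J$ is controlled by $\omega$.

\begin{lemma}\label{lem:X}
We have $\|X\|_2\le3\sqrt d\,\|\omega\|_2$.
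\end{lemma}

\begin{proof}
Put $\nu=\sqrt d\,\|\omega\|_2$, which is the Hilbert-Schmidt norm of both $[H_1,H_2]$ and $[H_2,H_3]$ on $V^{\otimes4}$. Let $Q=E_1E_3$, $L=H_1+H_3$ and $Y=QH_2Q$. Conjugation by $E_2$ takes $J'$ to $Q$ and $C$ to $e^{iH_2}Qe^{iL}e^{iH_2}$. By~\eqref{comm},
\[
\|[J',C]\|_2=\|e^{iY}e^{iL}e^{iH_2}-e^{iH_2}e^{iL}e^{iY}\|_2
\le\|[L,H_2]\|_2+\|[L,Y]\|_2+\|[Y,H_2]\|_2 .
\]
Since $Q$ commutes with $H_1$ and $H_3$, the first two terms are each at most $2\nu$. For the third, consider
\[
Y'=e^{i(H_3-H_1)}Ye^{-i(H_3-H_1)}=R_3R_1^{-1}H_2R_1R_3^{-1}=(R_3R_2)H_1(R_3R_2)^{-1}.
\]
This commutes with $H_2=(R_3R_2)H_3(R_3R_2)^{-1}$, and $\|Y-Y'\|_2\le2\nu$. Hence $\|[Y,H_2]\|_2\le4h\nu$, and $\|[J',C]\|_2\le\frac{40}9\nu$.

By~\eqref{small}, $\|C-J'\|\le\frac49$. Thus $\|\im C\|\le\frac49$ and $|\re C|\ge\frac89$, and so $\|X\|\le\frac19+\frac49=\frac59$. It follows that $(J+J')^2=4-X^2\ge(\frac{17}9)^2$. The sign function is $\frac98$-Lipschitz on the spectrum of $\re C$, so comparing matrix entries in an eigenbasis gives $\|[J,J']\|_2\le\frac98\|[\re C,J']\|_2\le5\nu$. As $[J,J']=X(J+J')$, we conclude that $\|X\|_2\le\frac{45}{17}\nu\le3\nu$.
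\end{proof}

We can now prove the first of the two inequalities.

\begin{lemma}\label{lem:upper}
If $\omega=0$, then $\Theta=0$. If $\cA_1=\CC\id$, then $\|\Theta\|\le7\|\omega\|_2^2$.
\end{lemma}

\begin{proof}
Let $\Theta'(a)=\tr_1[E(\id\otimes a)E]-\tr[a]\,\id$. Using~\eqref{ptrE}, we define Hermitian elements of $\cA_2$ by
\[
B=(\idm\otimes\Theta)(E)=\tr_3[E_2E_1E_2]-\id,\qquad
B'=(\Theta'\otimes\idm)(E)=\tr_1[E_1E_2E_1]-\id .
\]
Again by~\eqref{ptrE}, the partial trace of $J'$ over the last two factors is $\id+B$, and over the first two it is $\id+B'$. So~\eqref{index} gives
\begin{equation}\label{XB}
\tr[Xg_1]=-\tr[Bg],\qquad\tr[Xg_3]=-\tr[B'g]\qquad(g\in\cA_2).
\end{equation}
If $\omega=0$, then $X=0$ by Lemma~\ref{lem:X}, and hence $B=0$. Identifying $\Theta$ with its matrix, we have $\hat B=\hat E\Theta^{\intercal}$, so~\eqref{smin} gives $\Theta=0$.

Now assume $\cA_1=\CC\id$, and put $T=B+B'$. We bound $\|\hat T\|$ from above and then from below. The difference of two involutions satisfies $JX+XJ=X^2$, an identity familiar from the index theory of pairs of projections~\cite{ASS}. Together with~\eqref{index} and~\eqref{XB}, it gives
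\[
-\tr[Tg]=\tr[(X+JXJ)g_1]=\tr[X^2Jg_1]\qquad(g\in\cA_2).
\]
Taking $g=\sgn T$, we get $\|T\|_1\le\|X\|_2^2\le9d\,\|\omega\|_2^2$. Both partial traces of $|T|$ lie in $\cA_1$, so both equal $d^{-1}\|T\|_1\id$. By the Cauchy-Schwarz inequality,
\[
|\tr[T(a\otimes b)]|\le\bigl\|(\id\otimes b)|T|^{1/2}\bigr\|_2\,\bigl\||T|^{1/2}(a\otimes\id)\bigr\|_2=d^{-1}\|T\|_1\|a\|_2\|b\|_2 .
\]
The factors of $d$ cancel, leaving
\begin{equation}\label{Tupper}
\|\hat T\|\le9\|\omega\|_2^2 .
\end{equation}

For the lower bound we must exclude cancellation between $B$ and $B'$. We claim that
\begin{equation}\label{flype}
\tr_3[E_2R_1E_2]=\tr_1[E_1R_2E_1],
\end{equation}
which is an operator form of the braid flype of~\cite{BM93}. Both partial traces of $R$ equal $t\id$, where $t=\tr[R]/d$. Fix $g\in\cA_2$ and let $g'=RgR^{-1}$. By~\eqref{nat2},
\[
\tr_3[g_2R_1R_2]=tRg=tg'R=\tr_3[R_2R_1g'_2].
\]
So the maps $y\mapsto\tr_3[g_2y_1R_2]$ and $y\mapsto\tr_3[R_2y_1g'_2]$ agree at $y=R$. Each has the form $\idm\otimes\Psi$ for a linear map $\Psi$ on $\End(V)$, and $\hat R$ is invertible, so they agree everywhere. Using this at $y=E$, we find
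\[
\tr[g_2E_1R_2E_1]=\tr[E_1R_2E_1g'_2]=\tr[E_2R_1E_2g_1].
\]
The second equality holds because conjugation by $R_1R_2R_1$ exchanges $R_1$ with $R_2$ and takes $g_1$ to $g_2'$. Both sides of~\eqref{flype} lie in $\cA_2$ and $g$ was arbitrary, so the claim follows.

Subtracting $t\id$ from~\eqref{flype} gives $(\idm\otimes\Theta)(R)=(\Theta'\otimes\idm)(R)$, that is, $\hat R\Theta^\intercal=\Theta'\hat R$. Let $\theta=\max(\|\Theta\|,\|\Theta'\|)$. By~\eqref{smin}, this common matrix has norm at least $(1-2h)\theta$. By~\eqref{small}, it is within $h\theta$ of each summand of $\hat T=\hat E\Theta^\intercal+\Theta'\hat E$. Thus $\|\hat T\|\ge2(1-3h)\theta=\frac43\theta$, and~\eqref{Tupper} gives $\theta\le\frac{27}4\|\omega\|_2^2$.
\end{proof}

We state the second inequality in a form suited to induction. Let $p\in\cA_1$ be a nonzero orthogonal projection and $Z=pV$. By~\eqref{nat1}, $R$ preserves $Z\otimes Z$. Its restriction is balanced, with $pAp$ in place of $A$, and the restrictions of $E$ and $H$ give its factorization. Let $\Theta_Z$ be the corresponding map on $\End(Z)$. Being a function of $R^2$, the operator $H$ commutes with $p\otimes\id$ and $\id\otimes p$. Hence $\omega$ restricts to an operator $\omega_Z$ on $V\otimes Z\otimes Z$.

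\begin{lemma}\label{lem:lower}
We have $\|\omega_Z\|_2^2\le\frac2{49}\|\Theta_Z\|$.
\end{lemma}

\begin{proof}
The operators $H_1$, $H_2$ and $E_2$ preserve $V\otimes Z\otimes Z$, and we work on that space. For $s\in[-1,1]$, define
\[
K(s)=e^{isH_2}E_2H_1E_2e^{-isH_2},\qquad\varphi(s)=\tr[H_1K(s)].
\]
Then $\varphi$ is real, and $K(\pm1)=R_2^{\pm1}H_1R_2^{\mp1}$. Let $x=H(\id\otimes p)\in\cA_2$. Equation~\eqref{slide} and the definition of $\Theta_Z$ give, respectively,
\[
\varphi(\pm1)=\tr\bigl[(\tr_2x)^2\bigr],\qquad
\varphi(0)=\tr\bigl[(\tr_2x)^2\bigr]+\tr\bigl[x\,(\idm\otimes\Theta_Z)(x)\bigr],
\]
where in the last term $x$ acts on $V\otimes Z$. Since $\|x\|_2\le h$,
\begin{equation}\label{tent}
\int_{-1}^1(1-|s|)\,\varphi''(s)\,ds=\varphi(1)+\varphi(-1)-2\varphi(0)\le2h^2\|\Theta_Z\| .
\end{equation}

Differentiating twice gives $\varphi''(s)=\tr[\omega_Z^\dagger\,\xi(s)]$, where $\xi(s)=[H_2,K(s)]$. Each $\xi(s)$ is unitarily conjugate to $-\omega_Z$, so it has the same norm as $\omega_Z$. We show that it is also close to $\omega_Z$. Write $K=K(1)$. On $V^{\otimes3}$ we have $e^{2iH_1}e^{2iK}=R_1^2R_2R_1^2R_2^{-1}=R_1R_2^2R_1$, which commutes with $R_2$ and hence with $H_2$. Therefore $e^{-2iH_1}H_2e^{2iH_1}=e^{2iK}H_2e^{-2iK}$. Restrict to $V\otimes Z\otimes Z$, subtract $H_2$, and write each side as the integral of a derivative to get
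\[
\int_0^2e^{-itH_1}\,\omega_Z\,e^{itH_1}\,dt=\int_0^2e^{itK}\,\xi(1)\,e^{-itK}\,dt .
\]
By~\eqref{comm}, the two sides are within $4h\|\omega_Z\|_2$ of $2\omega_Z$ and $2\xi(1)$, respectively. So $\|\xi(1)-\omega_Z\|_2\le4h\|\omega_Z\|_2$. Moreover $\xi(s)$ is the conjugate of $\xi(1)$ by $e^{i(s-1)H_2}$, so $\|\xi(s)-\xi(1)\|_2\le4h\|\omega_Z\|_2$. It follows that
\[
\varphi''(s)=\|\omega_Z\|_2^2-\tfrac12\|\xi(s)-\omega_Z\|_2^2\ge(1-32h^2)\|\omega_Z\|_2^2 .
\]
Substituting this into~\eqref{tent} with $h=1/9$ proves the lemma.
\end{proof}

It remains to combine the two inequalities.

\begin{lemma}\label{lem:swap}
If $R$ is balanced, then $R_1^2$ commutes with $R_2^2$.
\end{lemma}

\begin{proof}
The statement is equivalent to $\omega=0$, and we prove it by induction on $d$. If $\cA_1=\CC\id$, which includes the case $d=1$, then Lemmas~\ref{lem:upper} and~\ref{lem:lower} with $Z=V$ give $\|\omega\|_2^2\le\frac27\|\omega\|_2^2$. Hence $\omega=0$.

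Otherwise $\cA_1$ contains an orthogonal projection $p\neq0,\id$. Put $Z_0=pV$ and $Z_1=(\id-p)V$. By the induction hypothesis and the first part of Lemma~\ref{lem:upper}, applied to the two restrictions of $R$, we have $\Theta_{Z_0}=0$ and $\Theta_{Z_1}=0$. Lemma~\ref{lem:lower} then shows that $\omega$ vanishes on every $Z_j\otimes Z_k\otimes Z_k$. So $P_3$ acts on these subspaces through an abelian group. By~\eqref{nat1}, braids permute the eight summands $Z_j\otimes Z_k\otimes Z_l$ of $V^{\otimes3}$ by permuting the indices. Two of the three indices always coincide, so every summand is the image under a braid of one already treated. Since $P_3$ is normal in $B_3$, it acts through an abelian group on all eight.
\end{proof}

Theorem~\ref{mainthm} now follows from Lemma~\ref{lem:linking}, together with Lemma~\ref{lem:product} in the product case and Lemmas~\ref{lem:balance} and~\ref{lem:swap} in the swap case.

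%-------------------------------------------------------------
\section{Concluding Remarks}
%-------------------------------------------------------------

A single family of examples shows that our bounds have the right order, and completes the proof of Theorem~\ref{powerthm}. Let $\Gamma=\sigma^x\otimes\sigma^y$ be a product of Pauli matrices, and let $R_B=(\id+i\Gamma)/\sqrt2$ be the Bell-basis solution studied in~\cite{KL04}. Since $\Gamma_1$ and $\Gamma_2$ anticommute, both sides of~\eqref{yb} equal $i(\Gamma_1+\Gamma_2)/\sqrt2$. On $V=\CC^2\oplus\CC^{d-2}$, let $R$ act as $R_B$ on $\CC^2\otimes\CC^2$ and as the swap on the orthogonal complement. This direct sum is again a unitary solution~\cite{LPW, CL}. As $\tr_2R_B^{\pm1}=\sqrt2\,\id$, it has an enhancement with $\alpha=\beta=1$ and $\mu=2^{-1/2}\id\oplus\id$. We find
\[
I_{\mathcal R}(\text{unknot})=d-2+\sqrt2,\qquad
I_{\mathcal R}(\text{trefoil})=\tr[R^3(\mu\otimes\mu)]=d-2-\sqrt2 .
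\]
On the other hand, $\|R-S\|_2^2=8-2\sqrt2$ for every $d\ge2$. So the radius $1/50$ cannot be raised to $2.3$ in any dimension $d\geq 2$. The linear entropy $1-\tr[\varrho^2]$ of a unit vector is at most $2(1-\|\varrho\|)$, which is twice its squared distance from the set of product vectors. Averaging gives $e_p(R)\le2\|R-S\|_2^2/d^2<11/d^2$, the upper bound in Theorem~\ref{powerthm}.

Unitarity cannot be dropped from Theorem~\ref{mainthm}. The standard solution
\[
R_q=\begin{bmatrix}q&0&0&0\\0&q-q^{-1}&1&0\\0&1&0&0\\0&0&0&q\end{bmatrix}
\]
tends to $S$ as $q\to1$. It yields the Jones polynomial~\cite{T88}, and so distinguishes the trefoil from the unknot for all $q\ne1$ near $1$. The dependence on linking numbers cannot be removed either. Choose phases $q_{jk}$ with $q_{jj}=1$. Then $|j,k\rangle\mapsto q_{jk}|k,j\rangle$ is a unitary solution, enhanced by $\mu=\id$ and $\alpha=\beta=1$. Its invariant is $\sum_{j,k}q_{jk}q_{kj}$ on the Hopf link and $d^2$ on the two-component unlink, and these can differ arbitrarily near $S$.

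In operator norm, Theorem~\ref{mainthm} gives only the radius $1/(50d)$, and we do not know whether a constant radius is possible. A related question concerns worst-case rather than average entanglement. The first example above turns a product state into a Bell pair in every dimension. We leave open whether every unitary solution that distinguishes knots must create a full ebit from some product state.

\appendix

%-------------------------------------------------------------
\section{Commuting pure braids}\label{app}
%-------------------------------------------------------------

\begin{proof}[Proof of Lemma~\ref{lem:linking}]
The hypothesis makes $\rho_3(P_3)$ abelian. Let $A_{ij}=A_{ji}$ be the standard generators of $P_n$. Two generators $A_{ij},A_{kj}$ with $i,k<j$ lie in a common conjugate of $P_3$, so their images commute. For $r<s<j$ and $i<j$, Artin's relations express $A_{rs}^{-1}A_{ij}A_{rs}$ as a conjugate of $A_{ij}$ by a word in $A_{rj}$ and $A_{sj}$~\cite{B74}. Hence the images of all the generators commute, and $\rho_n(P_n)$ is abelian.

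Write $I=I_{\mathcal R}$. We may now compute $I$ in the groups $B_n/[P_n,P_n]$. There $b^{-1}A_{ij}b=A_{\pi(i)\pi(j)}$, where $\pi$ is the permutation of $b$, and the cycles of $\pi$ correspond to the components of the closure of $b$. Set $A_{ii}=1$. We claim that
\begin{equation}\label{move}
I(bA_{ij}^e)=I(bA_{i,\pi(j)}^e)\qquad(i\ne j,\ e=\pm1).
\end{equation}
After a conjugation we may assume $i=n$. Let $\sigma=\sigma_n^{-e}\in B_{n+1}$. By Theorem~\ref{turaev},
\[
I(bA_{nj}^e)=I(bA_{nj}^e\sigma)=I(b\sigma A_{n+1,j}^e)=I(A_{n+1,j}^e\,b\sigma)=I(bA_{n+1,\pi(j)}^e\sigma).
\]
If $\pi(j)=n$, the last braid is $b\sigma_n^e$, and the value is $I(b)$. Otherwise the value is
\[
I(b\sigma A_{n,\pi(j)}^e)=I(A_{n,\pi(j)}^e\,b\sigma)=I(A_{n,\pi(j)}^e\,b)=I(bA_{n,\pi(j)}^e).
\]
This proves~\eqref{move}. By iteration, a factor $A_{ij}^{\pm1}$ can be deleted without changing $I$ when $i$ and $j$ lie in the same cycle. When they lie in different cycles, each index can be moved freely within its cycle.

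Suppose two links have the same number of components and, for some matching of the components, the same linking numbers. Present them as closures of braids $b$ and $b'$. By Markov moves we can give matched cycles equal lengths, and by a further conjugation we can make matched cycles identical. Then $b'=b\prod_{i<j}A_{ij}^{k_{ij}}$ modulo $[P_n,P_n]$. A factor $A_{ij}$ joining two distinct cycles changes their linking number by one, so the exponents $k_{ij}$ sum to zero for each pair of distinct cycles. Delete the factors within cycles, and move the others to one fixed pair of indices for each pair of cycles. They cancel, and so $I(b')=I(b)$.
\end{proof}

\end{document}
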